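\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\title{Degree-Bounded Spanning Trees and the Held--Karp Bound\\
in $\tO(\sqrt n)$ Semi-Streaming Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized streaming algorithm that solves linear programs over the
spanning tree polytope, with $O(n)$ sparse side constraints, to high accuracy in
$\tO(\sqrt n)$ passes and $\tO(n)$ bits of memory. Within these bounds we find a
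spanning tree that exceeds prescribed degree bounds by at most one and costs no
more than any tree that obeys them. We also compute the symmetric and asymmetric
Held--Karp bounds to inverse polynomial additive error. The main difficulty is
that the spanning tree polytope has no small extended formulation. We show that
it has one locally: every point admits a relaxation of near-linear size which,
shrunk towards that point by a factor $O(\log^3 n)$, fits inside the polytope. We
solve the relaxations by following a weighted central path on which random
multipliers leave only $\tO(n)$ constraints nearly active. As usual in this model
we count passes and memory, and we do not bound the running time by a polynomial.
\end{abstract}

\section{Introduction}

Adding linear constraints to the minimum spanning tree problem gives two of the
best known linear programs in combinatorial optimization. One is the Held--Karp
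relaxation of the traveling salesman problem \cite{HK70}. The other is the
relaxation of the minimum bounded-degree spanning tree problem, where we are given
a graph with $n$ vertices, $m$ edges, edge costs and a bound $b_v$ for each
vertex, and we want the cheapest spanning tree whose degrees obey the bounds.

The latter problem is NP-hard, but it can be solved up to an additive error of one
in the degrees. F\"urer and Raghavachari \cite{FR94} showed this for unweighted
graphs. With costs, Goemans \cite{Goe06} obtained optimal cost and error two, and
Singh and Lau \cite{SL15} lowered the error to one. The sequential running time of
the unweighted problem has been improved recently \cite{BFW26,BFSW26}.

We study these problems in the semi-streaming model \cite{FKMSZ05}, where an
algorithm reads the edges in passes and has $\tO(n)$ bits of memory. A minimum
spanning tree takes one pass, so one can dualize the side constraints and spend a
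pass on each subgradient. First-order methods then need a number of passes
polynomial in the inverse accuracy. Cutting plane methods reach high accuracy, but
they take $\tO(n)$ passes and quadratic memory. Chang et al.\ \cite{CFHT20} study
other spanning tree problems in this model, and Alipour \cite{Ali26} studies
estimation of the Held--Karp bound. We know of no earlier semi-streaming algorithm
with $o(n)$ passes that achieves the Singh--Lau guarantee or solves the Held--Karp
program to high accuracy.

For matchings and flows, interior point methods (IPMs) have led to sublinear pass
bounds. Liu et al.\ \cite{LSZZZ23} implement the barrier of Lee and Sidford
\cite{LS14} in a stream, and solve linear programs with $d$ variables in
$\tO(\sqrt d)$ passes and $\tO(d^2)$ memory. Van den Brand, Song and Weng
\cite{BSW26} compute minimum-cost flows in $\tO(\sqrt n)$ passes and
$\tO(n^{3/2})$ memory. By other methods, Assadi et al.\ \cite{AJJST22} find a
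maximum bipartite matching in $n^{3/4+o(1)}$ passes and $\tO(n)$ memory.

These IPMs need an explicit linear program with about $n$ rows, and spanning trees
do not provide one. The description of Edmonds \cite{Edm70} has exponentially many
inequalities. The extended formulation of Martin \cite{Mar91} has size
$\Theta(n^3)$ on the complete graph, and a near-cubic lower bound on the size of
every extended formulation was proved recently \cite{XC26}.

\subsection{Our Contribution}

Costs are integers of absolute value at most $W$, and $\tO$ hides factors
polynomial in $\log(nW/\eps)$.

\begin{theorem}\label{thm:apps}
Each of the following can be computed with high probability in $\tO(\sqrt n)$
passes and $\tO(n)$ bits of memory.
\begin{enumerate}
\item[(a)] Given degree bounds $b_v$ that some spanning tree obeys, a spanning
tree with degrees at most $b_v+1$ that costs no more than any spanning tree
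obeying the bounds.
\item[(b)] The Held--Karp bound of a symmetric or asymmetric instance on the
complete graph, up to additive error $\eps$. The costs need not be metric.
\item[(c)] A maximum weight common forest of two $n$-vertex multigraphs with the
same edge set.
\end{enumerate}
\end{theorem}

All three follow from a solver for linear programs over the forest polytope $P(G)$
with sparse side constraints (Theorem~\ref{thm:main}). The solver rests on the
following fact, which holds for the spanning tree polytope as well, since that is
a face of $P(G)$.

\begin{theorem}\label{thm:local}
For every $x\in P(G)$ there is a polytope $Q$ with an extended formulation of size
$O((m+n)\log^6 n)$ such that, for some $\alpha=\Omega(1/\log^3 n)$,
\[
x+\alpha(Q-x)\ \subseteq\ P(G)\ \subseteq\ Q .
\]
\end{theorem}

If we optimize over $Q$ and move an $\alpha$ fraction of the way from $x$ to the
optimum, we stay feasible and remove an $\alpha$ fraction of the optimality gap.
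So polylogarithmically many small programs do the work of one large program.

To build $Q$, recall that Martin's formulation has a fractional orientation of the
whole graph for each root $h$, and this orientation enforces the constraints of
all vertex sets containing $h$. We only have to enforce the constraints that are
nearly tight at $x$. There can be exponentially many of them, for instance when
$x$ is a tree. We prove that they nevertheless have small hitting sets with
respect to every measure on the vertices. Together with region growing
\cite{AP90,LR99}, this lets us enforce them with orientations of subgraphs that
overlap only $O(\log^6 n)$ times.

To optimize over $Q$ in linear memory, we follow a central path whose weights
define a maximum-volume inscribed ellipsoid. Such weights are those of optimal
design \cite{KW60} and of the method of inscribed ellipsoids \cite{TKE88}, and
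they are a limit of the Lewis weights in \cite{LS14}. We tighten each constraint
by a random factor with a geometric tail. A union bound over short descriptions of
dual solutions, in the manner of Clarkson's sampling \cite{Cla95} and its use by
Assadi \cite{Ass24}, then shows that few constraints are ever close to touching
the ellipsoid. One pass collects them, and they determine the next point of the
path. Unlike \cite{BSW26}, we keep no record of earlier steps.

The memory bound includes all working space. The running time is exponential as
written, because we solve the problems that fit in memory by exhaustive search.

\section{Preliminaries}

Graphs are loopless multigraphs with $m\le\poly(n)$ edges. We write $E[S]$ for the
edges with both ends in $S$, $x(F)$ for $\sum_{e\in F}x_e$, $v^+$ for the positive
part of a vector, and $\|v\|_M$ for $\sqrt{v^\top Mv}$.

\textbf{Streams} Each edge arrives once per pass, in arbitrary order, with its
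data and a distinct name of $O(\log n)$ bits. Exact rational linear algebra can be
done in space polylogarithmic in the size of its input \cite{Csa76,Bor77}. So we
can evaluate $v^\top M^{-1}v$ without writing down $M$, provided that the entries
of $M$ can be recomputed from memory.

\textbf{The Forest Polytope} The \emph{slack} of a nonempty set $S\subseteq V$ at
$x\in\R^E$ is $\sigma_x(S)=|S|-1-x(E[S])$. Edmonds \cite{Edm70} proved that
\[
P(G)=\{x\ge0:\ \sigma_x(S)\ge0\text{ for all nonempty }S\subseteq V\}
\]
is the convex hull of the forests of $G$, and that $P(G_1)\cap P(G_2)$ is the
convex hull of the common forests of two graphs on the same edge set.

\textbf{Orientations} We use the fractional form of a theorem of Hakimi, which
follows from max-flow min-cut.

\begin{lemma}[\cite{Hak65}]\label{lem:hakimi}
Let $x\in\R^E_{\ge0}$ and $g\in\R^V_{\ge0}$. Each $x_e$ can be split between the
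two ends of $e$ so that every vertex $v$ receives at most $g_v$ if and only if
$x(E[S])\le g(S)$ for all $S\subseteq V$.
\end{lemma}

\textbf{Rounding} Iterative relaxation gives the following extension of the
theorem of Singh and Lau.

\begin{theorem}[\cite{KLS12}; see also \cite{BKN09}]\label{thm:round}
Let $x$ lie in the base polytope of a matroid, and let $x(F_j)\le b_j$ for sets
$F_j$ and integers $b_j$. Suppose that each element lies in at most two of the
sets. Then for all weights $w$ there is a base $T$ with $w(T)\ge w^\top x$ and
$|T\cap F_j|\le b_j+1$ for all $j$.
\end{theorem}

\textbf{Random Projections and Limited Independence} By the
Johnson--Lindenstrauss lemma \cite{JL84}, for any $N$ vectors and $0<\kappa<1$
there is a linear map to $O(\kappa^{-2}\log N)$ dimensions that preserves their
squared norms up to a factor $1\pm\kappa$. We also need a tail bound.

\begin{lemma}[\cite{BR94}]\label{lem:BR}
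Let $K\ge4$ be even, and let $X$ be a sum of $K$-wise independent variables in
$[0,1]$ with mean $\mu$. Then
$\Pr[|X-\mu|\ge a]\le 8\bigl((K\mu+K^2)/a^2\bigr)^{K/2}$ for all $a>0$.
\end{lemma}

\section{Warm up: Sparse Linear Programs in $\tO(\sqrt d)$ Passes}
\label{sec:warm}

We begin with explicit linear programs that have few rows and many sparse columns.
The next section reduces forest constraints to this case.

\begin{theorem}\label{thm:lp}
Let $d\le2^L$ and $b\in\Z^{d-1}$. Consider a nonempty stream of columns
$(c_i,A_i)\in\Z\times\Z^{d-1}$ with distinct $L$-bit names, each with at most $s$
nonzero entries. Suppose that all numbers have absolute value at most $2^L$. With
probability at least $1-2^{-L}$, using $O(\sqrt d\,L^2)$ passes and $ds\poly(L)$
bits, we can find a probability vector $u$ with $O(dL^4)$ nonzero entries that
minimizes
\[
c^\top u+\|(Au-b)^+\|_1
\]
over all probability vectors, up to additive error $2^{-L}$.
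\end{theorem}

\subsection{A Randomized Central Path}

Let $\val$ be the minimum. By the minimax theorem,
\begin{equation}\label{eq:dual}
-\val=\min\bigl\{b^\top y-t:\ 0\le y\le1,\ \ t\le c_i+A_i^\top y
\text{ for all columns }i\bigr\}.
\end{equation}
Put $z=(y,t)\in\R^d$ and $\bar c=(b,-1)$. We call the constraints $0\le y\le 1$ the
\emph{box}, and we identify the other constraints with the columns. Constraint $i$
has an affine slack $s_i(z)$ with integer coefficients and gradient $a_i\neq0$.

Let $\kappa=1/(2L)$. Hash the names of the columns to $L$-bit strings with a
$K$-wise independent function, where $K=\Theta(dL^4)$ is even. The function takes
$KL$ bits to store. Let $k_i$ be the number of leading zeros in the hash of column
$i$, so that $\Pr[k_i\ge\ell]=2^{-\ell}$ for $0\le\ell\le L$. The
\emph{multiplier} of column $i$ is $\theta_i=(1+\kappa)^{k_i}\in[1,2]$. Box
constraints have multiplier $1$. For weights $w\ge0$ define
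\[
M=\sum_i w_i\theta_i\frac{a_ia_i^\top}{s_i(z)^2},
\qquad
\tau_i=\theta_i\frac{a_i^\top M^{-1}a_i}{s_i(z)^2}.
\]
Whenever $M\succ0$ we have $\sum_iw_i\tau_i=d$. Let $J$ be a set of constraints and
$\beta>0$. We call $(z,w)$ a \emph{$\gamma$-center for $(J,\beta)$} if $w$ is
supported on $J$, all slacks in $J$ are positive, $M\succ0$, and
\begin{equation}\label{eq:center}
\tau_i\le1\ \text{ for all }i\in J,\qquad
\|w\|_1\le d+\gamma,\qquad
\Bigl\|\beta\bar c-\sum_i\frac{w_ia_i}{s_i(z)}\Bigr\|_{M^{-1}}\le\gamma .
\end{equation}

A small change in $\beta$ has little effect on every $\tau_i$. What matters for us
is that this includes the constraints outside $J$.

\begin{lemma}\label{lem:stable}
Let $\zeta>0$ be at most a small absolute constant, $\gamma=\zeta^2$ and
$0\le\delta\le\zeta/\sqrt d$. Let $(z,w)$ be a $\gamma$-center for $(J,\beta)$, and
let $(z',w')$ be a $\gamma$-center for $(J,(1+\delta)\beta)$. Then every constraint
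$i$ with $s_i(z)>0$ and $\tau_i\le1$ has $s_i(z')>0$ and
$\tau_i'\le(1+O(\zeta))\tau_i$.
\end{lemma}

\begin{proof}
Primes refer to the second center. Put $\Delta=z'-z$, $r_i=s_i(z')/s_i(z)$, and
\[
v_i=\sqrt{\theta_i}\,M^{-1/2}a_i/s_i(z),\qquad
D=\bigl(M^{1/2}M'^{-1}M^{1/2}\bigr)^{1/2}.
\]
Then $\sum_iw_iv_iv_i^\top=I$ and
\begin{equation}\label{eq:basic}
\|v_i\|^2=\tau_i,\qquad \|Dv_i\|^2=\tau_i'r_i^2,\qquad
|r_i-1|\le\sqrt{\tau_i}\,\|\Delta\|_M .
\end{equation}
It is therefore enough to show that $\|\Delta\|_M$ and $\|D-I\|_F$ are $O(\zeta)$.

For $i\in J$, Cauchy--Schwarz and \eqref{eq:basic} give
$e_i:=r_i-v_i^\top Dv_i\ge0$. Exchanging the two centers replaces $r_i$ and the
eigenvalues of $D$ by their reciprocals. Hence the three numbers
\[
T=\sum_iw_ie_i=\sum_iw_ir_i-\tr D,\qquad
T'=\sum_i\frac{w_i'}{r_i}-\tr D^{-1},\qquad
\Gamma=\tr D+\tr D^{-1}-2d
\]
are nonnegative. Let $Z$ be their sum. In terms of the eigenvalues $\lambda_j$ of
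$D$ we have $\Gamma=\sum_j(\lambda_j-1)^2/\lambda_j$, and
$\lambda_j^{\pm1}\le\Gamma+2$. This gives
\begin{equation}\label{eq:eig}
\|D^{\pm1}-I\|_F^2\le\Gamma(\Gamma+2),\qquad
d-\tr D\le\sum_{\lambda_j<1}(1-\lambda_j)\le\sqrt{d\,\Gamma}.
\end{equation}

We first bound $\Delta$ in terms of $Z$. Let $\rho^2=\sum_iw_i(r_i-1)^2$. For
$i\in J$ we have $|r_i-1|\le\|\Delta\|_M\le\sqrt2\rho$ and
\[
r_i-1=e_i-(1-\tau_i)+v_i^\top(D-I)v_i .
\]
Multiply this identity by $w_i(r_i-1)$ and sum. Since
$\sum_iw_i(1-\tau_i)\le\gamma$ and
$\sum_iw_i(v_i^\top(D-I)v_i)^2\le\sum_iw_i\|(D-I)v_i\|^2=\|D-I\|_F^2$, we get
$\rho^2\le\sqrt2\rho\,(T+\gamma)+\rho\|D-I\|_F$. The same holds with the centers
exchanged, so by \eqref{eq:eig},
\begin{equation}\label{eq:move}
N:=\|\Delta\|_M+\|\Delta\|_{M'}=O(Z+\sqrt Z+\gamma).
\end{equation}

Next we bound $Z$. Let
\[
X=\sum_iw_i(r_i-1)=\sum_i\frac{w_ia_i^\top\Delta}{s_i(z)},\qquad
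X'=\sum_iw_i'\Bigl(\frac1{r_i}-1\Bigr)=-\sum_i\frac{w_i'a_i^\top\Delta}{s_i(z')}.
\]
The last condition in \eqref{eq:center} gives $(1+\delta)X+X'\le2\gamma N$. The
middle condition gives $X\ge T+\tr D-d-\gamma$ and
$X'\ge T'+\tr D^{-1}-d-\gamma$. Thus $X+X'\ge Z-2\gamma$, and
$-X\le\sqrt{dZ}+\gamma$ by \eqref{eq:eig}. Altogether,
\[
Z\le2\gamma+\delta(\sqrt{dZ}+\gamma)+2\gamma N\le\zeta\sqrt Z+O(\zeta^2)(1+Z).
\]
For small $\zeta$ this forces $Z=O(\zeta^2)$. Now \eqref{eq:eig} and
\eqref{eq:move} finish the proof.
\end{proof}

From now on $\zeta$ is a small constant multiple of $\kappa$, chosen so that the
factor in Lemma~\ref{lem:stable} is at most $1+\kappa$, and $\gamma=\zeta^2$. Call
constraint $i$ \emph{nearly active} if $\tau_i>1/(1+\kappa)$. A $\gamma$-center is
\emph{proper} if every constraint in the support of $w$ is nearly active, and all
entries of $z$ and $w$ are multiples of $2^{-B}$ of absolute value at most $2^B$.
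The value of $B$ comes from the next lemma, which we prove in
Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:exist}
There are a power of two $\beta_0=2^{-O(L)}$ and an integer $B=O(L)$ such that the
following hold for all values of the multipliers.
\begin{enumerate}
\item[(a)] Given a column with the largest multiplier, we can write down a proper
center for the set of all constraints and $\beta_0$.
\item[(b)] If $J$ contains the box and at least one column, and
$\beta_0\le\beta\le2^{3L}$, then $(J,\beta)$ has a $0$-center and a proper center.
\end{enumerate}
\end{lemma}

The multipliers serve to keep the number of nearly active constraints small. If
many columns were nearly active, one of them would have drawn a slightly larger
multiplier, and its $\tau_i$ would exceed $1$.

\begin{lemma}\label{lem:few}
With probability at least $1-2^{-L}$, every proper center for the set of all
constraints, at every $\beta$, has at most $85K$ nearly active columns.
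\end{lemma}

\begin{proof}
Take such a center and let $q_i=\tau_i/\theta_i$. There is a matrix $\Pi$ with
$O(L^3)$ rows such that $\|\Pi a_i\|^2=(1\pm\kappa/4)\|a_i\|_{M^{-1}}^2$ for all
constraints $i$. The inequalities $\tau_i\le1$ for the box and for one column show
that the entries of $\Pi$ are at most $2^{O(L)}$ in absolute value. All slacks are
at least $2^{-B}$, so $M\preceq2^{O(L)}I$ and $\|a_i\|_{M^{-1}}\ge2^{-O(L)}$. We can
therefore round the entries of $\Pi$ to $O(L)$ bits so that
$\tilde q_i=\|\Pi a_i\|^2/s_i(z)^2$ is within a factor $1+\kappa$ of $q_i$ for all
$i$. The vector $\tilde q$ is determined by $(z,\Pi)$. It thus belongs to a family
of $2^{O(dL^4)}$ positive vectors that does not depend on the multipliers.

Let $\ell_i$ be the least integer with $(1+\kappa)^{\ell_i}\tilde q_i>1+\kappa$. Every
column has $\tau_i\le1$ and hence $k_i<\ell_i$. Every nearly active column has
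$k_i\ge\ell_i-3$.

Now fix any $\tilde q$ in the family. Let $X_1$ count the columns with
$k_i\ge\ell_i$, let $X_2$ count those with $k_i\ge\ell_i-3$, and let $\mu_1,\mu_2$ be
their means. We bound the probability that $X_1=0$ and $X_2>85K$. A column with
$\ell_i\le L$ contributes at most eight times as much to $\mu_2$ as to $\mu_1$, and
any other column contributes at most $4\cdot2^{-L}$. So $\mu_2\le8\mu_1+4$. If
$\mu_1\ge8K$, then Lemma~\ref{lem:BR} with $a=\mu_1$ gives
$\Pr[X_1=0]\le8\cdot2^{-K}$. Otherwise $\mu_2\le65K$, and the same lemma with
$a=20K$ gives $\Pr[X_2>85K]\le8\cdot2^{-K}$. A union bound over the family completes
the proof when the constant in $K=\Theta(dL^4)$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Assume the event of Lemma~\ref{lem:few}. We raise $\beta$ from $\beta_0$ to $2^{3L}$
through $O(\sqrt d\,L^2)$ values of $O(L)$ bits each, with consecutive ratios at
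most $1+\zeta/\sqrt d$. We maintain a proper center $(z,w)$ for all constraints at
the current $\beta$. One pass and Lemma~\ref{lem:exist}(a) provide the first one.

To advance to the next value $\beta'$, make a pass and store the set $J$ consisting
of the box and all nearly active columns. Then $|J|=O(dL^4)$. The set $J$ contains
the support of $w$, so $(z,w)$ is a $\gamma$-center for $(J,\beta)$. It contains a
column, because $M\succ0$. By Lemma~\ref{lem:exist}(b) there is a proper center
$(z',w')$ for $(J,\beta')$. It has $O(|J|L)$ bits, and we find it by exhaustive
search. Every $i\notin J$ has $\tau_i\le1/(1+\kappa)$, so Lemma~\ref{lem:stable} gives
$s_i(z')>0$ and $\tau_i'\le1$. Hence $(z',w')$ is a proper center for all
constraints, and we can discard $(z,w)$.

At $\beta=2^{3L}$ collect $J$ once more, and let $(z^*,w^*)$ be a $0$-center for
$(J,\beta)$. By Lemma~\ref{lem:stable} with $\delta=0$, the point $z^*$ satisfies all
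constraints of \eqref{eq:dual}. Every $\hat z$ that satisfies the constraints in $J$
has
\[
\beta\,\bar c^\top(\hat z-z^*)
=\sum_iw_i^*\Bigl(\frac{s_i(\hat z)}{s_i(z^*)}-1\Bigr)\ge-d .
\]
So dropping the columns outside $J$ lowers the minimum in \eqref{eq:dual}, and
raises $\val$, by at most $d/\beta\le2^{-L-1}$. We finish by searching over
probability vectors on the columns of $J$ with entries of $O(L)$ bits.
\end{proof}

\section{An $\tO(\sqrt n)$ Pass Algorithm over the Forest Polytope}

We now construct the local relaxation and combine it with Theorem~\ref{thm:lp}. The
first step is that sets of small slack and large measure can be hit by few
vertices.

\begin{lemma}\label{lem:net}
Let $x\in P(G)$, let $\mu$ be a probability measure on $V$, and let $0<p\le1/2$.
There is a set $Z$ of $O(\frac1p\log\frac1p)$ vertices that meets every $S$ with
$\sigma_x(S)\le1$ and $\mu(S)\ge p$.
\end{lemma}

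\begin{proof}
Let $\lambda=4/p$ and define
\[
f(S)=\lambda\mu(S)+x(E[S])-|S|,\qquad F(Z)=\max_{S\subseteq V\setminus Z}f(S).
\]
Every nonempty $S$ has $f(S)\le\lambda\mu(S)-1$, so $F\le\lambda$. The sets that we
must hit have $f(S)\ge2$. We claim that if $F(Z)>0$, then some vertex $v$ has
$F(Z\cup\{v\})\le(1-\frac1{2\lambda})F(Z)$. Starting from the empty set,
$\lceil2\lambda\ln\lambda\rceil$ such steps give $F(Z)\le1$, which proves the lemma.

Write $F=F(Z)$ and $\xi=F/(2\lambda)\le1/2$. If the claim fails, then for every $v$
there is a set that avoids $Z\cup\{v\}$ and has $f>F-\xi>0$. These sets are nonempty
and have no common vertex. Choose among them an inclusion-minimal family
$S_1,\dots,S_t$ with no common vertex, and note that $t\ge2$. Let
$U_i=\bigcap_{j\ne i}S_j$. The sets $U_i$ are pairwise disjoint, and they are nonempty
by minimality. Let $V_j$ be the set of vertices that lie in at least $j$ of the
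$S_i$. For $j\ge1$ it avoids $Z$, so $f(V_j)\le F$. Also $V_t=\emptyset$ and
$V_{t-1}=\bigcup_iU_i$.

Compare the family $S_1,\dots,S_t$ with the family
$V_1,\dots,V_{t-2},U_1,\dots,U_t$. Every vertex lies in equally many sets of both. An
edge that lies inside exactly $j\le t-2$ of the $S_i$ lies inside $V_1,\dots,V_j$. An
edge that lies inside all of them except $S_i$ lies inside $V_1,\dots,V_{t-2}$ and
$U_i$. Therefore
\[
t(F-\xi)<\sum_{i=1}^tf(S_i)\le\sum_{j=1}^{t-2}f(V_j)+\sum_{i=1}^tf(U_i)
\le(t-2)F+\sum_{i=1}^tf(U_i).
\]
We bound the last sum in two ways. It is at most $f(V_{t-1})\le F$, which gives
$F<t\xi$, that is, $t>2\lambda$. It is also at most
$\sum_i(\lambda\mu(U_i)-1)\le\lambda-t$, which gives $t(1-\xi)<\lambda$ and so
$t<2\lambda$. This is a contradiction.
\end{proof}

Counting through the private parts of a minimal family is a device familiar from
the theory of connectivity in digraphs; see Lov\'asz \cite{Lov73}.

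A \emph{hub system} is a collection of pairs $(R,h)$ with $h\in R\subseteq V$. It
\emph{covers} a set $S$ if $h\in S\subseteq R$ for one of its pairs. Its \emph{load}
is the largest number of pairs whose sets $R$ contain a common vertex. Put
\[
k=\lceil\log_2(4n)\rceil,\qquad \eta=\frac1{32k^3},\qquad \alpha=\frac\eta2 .
\]

\begin{lemma}\label{lem:hubs}
For every $x\in P(G)$ there is a hub system of load $O(\log^6n)$ that covers every
nonempty $S$ with $\sigma_x(S)\le\eta$.
\end{lemma}

\begin{proof}
Call such sets nearly tight. We build a tree of \emph{regions} $R\subseteq V$ with
root $V$. Each region contributes some pairs $(R,h)$, and each nearly tight subset
of $R$ is either covered by one of these or contained in a child of $R$. A region
$R=\{h\}$ contributes $(R,h)$ and has no children.

\emph{Hubs of a region.} Let $|R|\ge2$. Take a random forest $T$ with
$\Pr[e\in T]=x_e$ for every $e$. Choose a centroid of the induced forest $T[R]$, that
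is, a vertex such that deleting its edges leaves components of at most $|R|/2$
vertices. Call these components \emph{blocks}. Let $\mu$ be the distribution of the
centroid, and apply Lemma~\ref{lem:net} to $G[R]$ with $p=\eta$. The region
contributes $(R,h)$ for each $h$ in the resulting set $Z$.

For $u,v\in R$ let $\dist(u,v)$ be the probability that $u$ and $v$ lie in different
blocks. This is a pseudometric, and it has two properties.

First, a nearly tight $S\subseteq R$ that avoids $Z$ has diameter at most $2\eta$.
Indeed, the expected number of components of $T[S]$ is $1+\sigma_x(S)$, so $T[S]$ is
disconnected with probability at most $\eta$. The centroid lies in $S$ with
probability $\mu(S)<\eta$. Outside these two events $S$ lies in one block.

Second, a ball $Y$ of radius $1/4$ has at most $\frac23|R|$ vertices. The block of its
center contains at least $\frac34|Y|$ vertices in expectation, and never more than
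$|R|/2$.

\emph{Children of a region.} We keep one weight $\omega(v)$ per vertex for the whole
construction, initially $1$, and set $\xi=1/(4k^2)$. Start with $U=R$. While $U$ is
nonempty, pick $u\in U$, let $Y_i=\{v\in U:\dist(u,v)\le2\eta i\}$, and take the least
$i\ge0$ with $\omega(Y_{i+1})\le(1+\xi)\,\omega(Y_i)$. Make $Y_{i+1}$ a child of $R$,
double the weights on $Y_{i+1}\setminus Y_i$, and remove $Y_i$ from $U$. A set of
diameter at most $2\eta$ is contained in the child created when the first of its
vertices is removed. This gives the covering property.

\emph{Depth and load.} We show by induction on the steps that $\omega(V)\le2n$.
Suppose that this has held before every step up to and including the current one.
Then each of these steps has $(1+\xi)^i\le2n$, so $i+1\le k/\xi=4k^3$. Its child has
radius at most $8\eta k^3=1/4$, and so has at most two thirds of the vertices of its
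parent. Hence steps take place at no more than $2k$ different depths.

Each weight has been doubled at most $k-1$ times so far. A region passes a vertex $v$
to one child when it removes $v$, and to one more for each doubling of $\omega(v)$. So
$v$ lies in at most $k$ regions of each depth, and it has been removed at most $2k^2$
times, counting the current step. A step increases $\omega(V)$ by at most $\xi$ times
the weight that it removes, and weights never decrease. The total increase is thus at
most $\xi\cdot2k^2\cdot2n=n$, which completes the induction.

It follows that the construction ends and that every vertex lies in $O(k^2)$ regions.
Each region contributes $O(k^3\log k)$ pairs.
\end{proof}

Fix a hub system for $x$ as in Lemma~\ref{lem:hubs}. Add to it the pair $(V,\bot)$,
where $\bot$ is not a vertex. Let $Q$ be the set of all $x'\ge0$ with
\begin{equation}\label{eq:Q}
x'(E[S])\le|S\setminus\{h\}|\qquad\text{for all pairs }(R,h)\text{ and all }S\subseteq R .
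\end{equation}
Clearly $P(G)\subseteq Q$. We prove the other inclusion of Theorem~\ref{thm:local} in a
form that tolerates errors.

\begin{lemma}\label{lem:step}
If $x'\ge0$ violates each inequality \eqref{eq:Q} by at most $\nu\ge0$, then
$\bigl((1-\alpha)x+\alpha x'\bigr)/(1+\nu)\in P(G)$.
\end{lemma}

\begin{proof}
Let $\hat x=(1-\alpha)x+\alpha x'$ and $|S|\ge2$. If $S$ is covered, then
$\sigma_{x'}(S)\ge-\nu$, and so $\sigma_{\hat x}(S)\ge-\nu$. Otherwise
$\sigma_x(S)>\eta$, and the pair $(V,\bot)$ gives $\sigma_{x'}(S)\ge-1-\nu$. Then
$\sigma_{\hat x}(S)\ge(1-\alpha)\eta-\alpha(1+\nu)\ge-\nu$. In both cases
$\hat x(E[S])\le|S|-1+\nu\le(1+\nu)(|S|-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Lemma~\ref{lem:step} with $\nu=0$ gives $x+\alpha(Q-x)\subseteq P(G)$. By
Lemma~\ref{lem:hakimi}, the inequalities of a pair $(R,h)$ say that the values $x'_e$
for $e\in E[R]$ can be split between their ends so that $h$ receives nothing and every
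other vertex receives at most $1$. This takes $O(|R|+|E[R]|)$ variables and
constraints. The bound on the load gives the total size.
\end{proof}

We can now state and prove the general result.

\begin{theorem}\label{thm:main}
Let $P$ be the intersection of the forest polytopes of $O(1)$ graphs that have the same
edge set and at most $n$ vertices each. Let $A$ have at most $n$ rows and $O(1)$
nonzero entries per column, and let $A,b,c$ have integer entries of absolute value at
most $W$. Each edge arrives with its cost, its column and its ends in each graph.
Suppose that
\[
\mathrm{OPT}=\min\{c^\top x:\ x\in P,\ Ax\le b\}
\]
is finite, and let $0<\eps<1$. With high probability, in $\tO(\sqrt n)$ passes and
$\tO(n)$ bits, we can find $x\in P$ with $\tO(n)$ nonzero entries such that
$c^\top x\le\mathrm{OPT}+\eps$ and $\|(Ax-b)^+\|_1\le\eps$.
\end{theorem}

\begin{proof}
Let $\Phi(x)=c^\top x+\lceil3nW/\eps\rceil\,\|(Ax-b)^+\|_1$, and let
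$\Phi^*\le\mathrm{OPT}$ be its minimum over $P$. Since $|c^\top x|\le nW$ on $P$, it
suffices to find a sparse $x\in P$ with $\Phi(x)\le\Phi^*+\eps$. Choose an integer
$\Lambda=\poly(nW/\eps)$ that bounds both $|\Phi|$ and the $\ell_1$ Lipschitz constant of
$\Phi$ on $\{x\ge0:\|x\|_1\le n\}$. Put $\nu=\alpha\eps/(6n\Lambda)$. We start at $x=0$
and proceed in phases, keeping the support of $x$ in memory.

A phase first finds a hub system for $x$ in each graph. Such a system takes $\tO(n)$
bits, and it can be checked by running through all vertex sets. So we can search for
it within the memory bound. As above, we add the pair $(V,\bot)$ for each graph.

The formulation in the proof of Theorem~\ref{thm:local} has rows for individual edges,
which we cannot afford. We remove them by using more columns. An \emph{atom} is an edge
$e$ together with a choice of one end of $e$ for each pair $(R,h)$, in each graph, with
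$e\in E[R]$. An atom makes $O(\log^6n)$ choices. So it has a name of $O(\log^6n)$ bits,
and we can list the atoms of an edge when the edge arrives.

For a vector $u\ge0$ on the atoms, let $x'(u)_e$ be its total on the atoms of $e$. Let
$C$ be the $0/1$ matrix with one row for each pair $(R,h)$ and each $v\in R$, marking
the atoms that choose $v$ for that pair. Let $g$ have entry $0$ in this row if $v=h$,
and $1$ otherwise. The matrix has $O(n\log^6n)$ rows and $O(\log^6n)$ nonzero entries
per column. Consider the problem
\begin{equation}\label{eq:phase}
\min_{u\ge0,\ \|u\|_1\le n}\ \Phi(x'(u))+\lceil3\Lambda/\nu\rceil\,\|(Cu-g)^+\|_1 .
\end{equation}

Its value is at most $\Phi^*$. To see this, take a minimizer $x^*\in P$ of $\Phi$.
Lemma~\ref{lem:hakimi} gives a splitting of $x^*$ for each pair. Distribute $x^*_e$ over
the atoms of $e$ by choosing the ends independently, in the proportions of these
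splittings. The resulting $u$ has $x'(u)=x^*$ and $Cu\le g$.

After we scale $u$ by $1/n$ and add a zero column, \eqref{eq:phase} has the form required
by Theorem~\ref{thm:lp}, with $d=O(n\log^6n)$ and $L=O(\log^6n+\log(W/\eps))$. Using
fresh randomness and $\tO(\sqrt n)$ passes, we obtain $u$ with $\tO(n)$ nonzero entries
and value at most $\Phi^*+\nu$. Then $x'=x'(u)$ satisfies $\Phi(x')\le\Phi^*+\nu$. Since
$|\Phi|\le\Lambda$, we also have $\|(Cu-g)^+\|_1\le\nu$. Summing the rows of a pair over
$v\in S$ shows that $x'$ violates each inequality \eqref{eq:Q} by at most $\nu$.

By Lemma~\ref{lem:step}, the point $((1-\alpha)x+\alpha x')/(1+\nu)$ lies in $P$. Round its
entries down to $O(\log(nW/\eps))$ bits, losing at most $\nu$ in $\ell_1$ norm. The result
$x_{\rm new}$ is still in $P$. By convexity and the Lipschitz bound,
\[
\Phi(x_{\rm new})-\Phi^*\le(1-\alpha)(\Phi(x)-\Phi^*)+\nu+\Lambda(n+1)\nu
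\le(1-\alpha)(\Phi(x)-\Phi^*)+\frac{\alpha\eps}2 .
\]
After $\lceil\alpha^{-1}\ln(4\Lambda/\eps)\rceil=\tO(1)$ phases the gap is at most $\eps$.
Each phase adds $\tO(n)$ edges to the support and fails with probability at most $2^{-L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apps}]
(a) We may assume that the $b_v$ are integers with $1\le b_v\le n$. Let $c^*$ be the least
cost of a spanning tree that obeys the bounds. Give edge $e$ the weight $N-c_e$, where
$N=2nW$. Use Theorem~\ref{thm:main} to maximize the weight over $P(G)$ subject to the
degree bounds, and divide the result by $1+\eps$. For a suitable $\eps=1/\poly(nW)$ this
gives a sparse $x\in P(G)$ that obeys the bounds exactly and has weight at least
$(n-1)N-c^*-\frac12$.

Take the graphic matroid on the support of $x$, add $n-1$ free elements of weight zero,
and truncate to rank $n-1$. Spreading $n-1-\|x\|_1$ evenly over the new elements extends
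$x$ to a point of the base polytope. By Theorem~\ref{thm:round}, the support of $x$
contains a forest with degrees at most $b_v+1$ whose weight, being an integer, is at
least $(n-1)N-c^*$. A forest with at most $n-2$ edges has weight at most $(n-2)(N+W)$,
which is smaller. So this forest is a spanning tree of cost at most $c^*$, and we can find
it in memory.

(b) Assume $n\ge5$. The Held--Karp program asks for $x\ge0$ with all degrees equal to $2$,
or all in- and out-degrees equal to $1$, and with $\sigma_x(S)\ge0$ for all nonempty
$S\ne V$. The degree equations give $\sigma_x(S)=\sigma_x(V\setminus S)$. So we may fix a
vertex $r$ and impose the set constraints only on subsets of $V\setminus\{r\}$. Replace the
end $r$ of each edge at $r$ by a new private vertex, and ignore directions. The forest
polytope of this graph imposes the constraints that we want, together with the valid
bounds $x_e\le1$. Theorem~\ref{thm:main} now gives a point $x$ whose degrees are off by at
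most $\eps$ and whose cost exceeds the Held--Karp bound by at most $\eps$.

It remains to bound $c^\top x$ from below. We can restore the degree equations by adding a
signed vector of $\ell_1$ norm $O(n\eps)$. In the symmetric case, the values
$\frac12,\frac12,-\frac12$ on a triangle change one degree by one. In the asymmetric case, we
route the errors in the bipartite graph of tails and heads, which has diameter $3$. The
uniform feasible point has entries at least $1/n$, and for $2\le|S|\le n-2$ it has slack
$(|S|-1)(n-1-|S|)/(n-1)\ge\frac12$. Mixing in an $O(n^2\eps)$ fraction of it makes the corrected
point feasible. Hence $c^\top x$ is within $O(n^3W\eps)$ of the Held--Karp bound, and we
rescale $\eps$.

(c) Apply Theorem~\ref{thm:main} with two graphs, no side constraints and $\eps=1/2$. Since
$P(G_1)\cap P(G_2)$ is integral, the support of $x$ contains a common forest whose weight is
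within $1/2$ of the optimum. The weights are integers, so this forest is optimal, and we can
find it in memory.
\end{proof}

\section{Conclusion}

Although the spanning tree polytope has near-cubic extension complexity, around each of its
points it is approximated within a polylogarithmic factor by a polytope of near-linear
extension complexity. This gave $\tO(\sqrt n)$-pass semi-streaming algorithms for
degree-bounded spanning trees and for the Held--Karp bound.

Several questions remain. We would like the same bounds in polynomial time, which would mean
replacing the exhaustive searches and avoiding the enumeration of the quasi-polynomially many
atoms of an edge. We do not prove a matching lower bound on the number of passes. Finally, we
compute the Held--Karp bound to high accuracy but not exactly, since its denominator may be
too large for our precision.

\appendix
\section{Missing Proofs}\label{app:missing}

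\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Let $\xi=2^{-O(L)}$ be the largest power of two that is at most $\gamma/(4d)$. Call $(z,w)$ a
\emph{near-center} if its slacks in $J$ are positive, $M\succ0$, $\tau_i\le1+\xi$ on $J$,
$\tau_i\ge1-\xi$ on the support of $w$ (a subset of $J$), $\|w\|_1\le d+\xi$, and the last norm
in \eqref{eq:center} is at most $\xi$. Multiplying $w$ by $1+\xi$ divides every $\tau_i$ by
$1+\xi$. By Cauchy--Schwarz, $\|\sum_iw_ia_i/s_i(z)\|_{M^{-1}}\le\sqrt{\|w\|_1}$, so the last norm
grows by at most $\xi\sqrt{2d}$. Hence this turns a near-center into a $\gamma$-center whose
support is nearly active. To obtain proper centers, it is thus enough to find near-centers
with entries of $O(L)$ bits.

(a) Let column $0$ have the largest multiplier. Set $y=\frac12\mathbf 1$, and choose $t$ so that
$s_0(z)=1/\beta_0$. Put weight $\frac12$ on each box constraint and weight $1$ on column $0$. Then
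$\|w\|_1=d$ and $M=\mathrm{diag}(4,\dots,4,0)+\theta_0\beta_0^2a_0a_0^\top$. The last coordinate of
$a_0$ is $-1$, so for all $\lambda\in\R$ and $v\in\R^{d-1}$,
\[
\|\lambda a_0+(v,0)\|_{M^{-1}}^2=\frac{\lambda^2}{\theta_0\beta_0^2}+\frac{\|v\|^2}4 .
\]
Thus $\tau_i=1$ on the box and on column $0$. Any other column has $a_i=a_0+(A_i-A_0,0)$,
$|s_i(z)-1/\beta_0|\le2^{O(L)}$ and $\theta_i\le\theta_0$, which gives
$\tau_i\le1+2^{O(L)}\beta_0$. In the last norm of \eqref{eq:center} the box terms cancel. What
remains is $\beta_0(b-A_0,0)$, whose norm is at most $2^{O(L)}\beta_0$. For a small enough
$\beta_0=2^{-O(L)}$ we have a near-center with entries of $O(L)$ bits.

(b) For $z$ with positive slacks in $J$, let $\phi(z)$ be the maximum of $\frac12\log\det M$ over
all $w\ge0$ supported on $J$ with $\|w\|_1=d$. Every constraint of $J$ belongs to a set
$J_0\subseteq J$ of $d$ constraints with linearly independent gradients. Their determinant is a
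nonzero integer, so $\phi(z)\ge-\sum_{j\in J_0}\log s_j(z)$. On this domain $y$ is bounded and $t$
is bounded above. It follows that the continuous function $\beta\bar c^\top z+\phi(z)$ tends to
infinity when a slack tends to zero or $t\to-\infty$. Let $z$ be a minimizer.

The derivative of $\log\det M$ in $w_i$ is $\tau_i$, and $\sum_iw_i\tau_i=d$. So every maximizing $w$
has $\tau_i\le1$ on $J$, with equality on its support. For such $w$ the gradient of
$\frac12\log\det M$ in $z$ is
\[
-\sum_i\frac{w_i\tau_ia_i}{s_i(z)}=-\sum_i\frac{w_ia_i}{s_i(z)} .
\]
By Danskin's theorem, $-\beta\bar c$ lies in the convex hull of these gradients. The right side is
linear in $w$, and the maximizers form a convex set. Hence some maximizer has
$\beta\bar c=\sum_iw_ia_i/s_i(z)$, and $(z,w)$ is a $0$-center.

To round it, we show that it is well conditioned. Take a point $\hat z=(\frac12\mathbf 1,\hat t)$
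with $|\hat t|\le2^{O(L)}$ and all slacks at least $\frac12$. Let $r_i=s_i(\hat z)/s_i(z)$. Then
\[
0\le\sum_iw_ir_i=d+\beta\,\bar c^\top(\hat z-z).
\]
This gives $t\ge-2^{O(L)}$, and any column of $J$ gives $t\le2^{O(L)}$. So the sum is at most
$2^{O(L)}$. For $i\in J$ we have $|r_i-1|\le\|\hat z-z\|_M$, and therefore
\[
\|\hat z-z\|_M^2\le2\sum_iw_i(r_i-1)^2\le2\,\|\hat z-z\|_M\sum_iw_i(r_i+1).
\]
Thus $\|\hat z-z\|_M$ and all $r_i$ with $i\in J$ are at most $2^{O(L)}$. The slacks in $J$ then lie
between $2^{-O(L)}$ and $2^{O(L)}$, so $M\preceq2^{O(L)}I$. The inequalities $\tau_i\le1$ for the box
and for one column give $M^{-1}\preceq2^{O(L)}I$.

Consequently, rounding the entries of $z$ and $w$ down to multiples of $2^{-B'}$ changes each
$\tau_i$ with $i\in J$, and both norms in \eqref{eq:center}, by at most $2^{O(L)-B'}$. For a large
enough $B'=O(L)$ the rounded pair is a near-center.
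\end{proof}

\end{document}
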